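\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\bar{P}}

\begin{document}
\title{$K$-User Symmetric $M\times N$ MIMO Interference Channel under Finite Precision CSIT: A Short Proof without Aligned Image Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gholami Davoodi and Jafar found the sum generalized degrees of freedom (GDoF) of the $K$-user symmetric $M\times N$ MIMO interference channel when the channel state information at the transmitters (CSIT) has finite precision. We give a short, self-contained proof of their theorem for all values of the parameters. The converse works directly on the Gaussian channel. Its key step compares the entropies at two receivers by applying Jensen's inequality on either side of a single functional of the input distribution. This replaces the deterministic model, the antenna-by-antenna reduction and the counting of aligned image sets. One Gaussian integral underlies both the converse and achievability, and one coding scheme covers all interference strengths.
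\end{abstract}

\section{Introduction}
The GDoF of a wireless network describe how its capacity grows when the link strengths are different powers of a large parameter $P$. With perfect CSIT they are known for the two user interference channel (IC), with single antennas \cite{ETW} and with multiple antennas \cite{KV}. With finite precision CSIT the difficulty lies in the converse. One has to show that a code chosen without knowledge of the channel realizations cannot have much more entropy at one receiver than at another, beyond what the link strengths allow.

The standard tool for this is the Aligned Image Sets (AIS) argument, with which Gholami Davoodi and Jafar \cite{PN} settled a conjecture of Lapidoth, Shamai and Wigger \cite{LSW}. They extended it to the $K$-user symmetric single antenna IC \cite{IC}, to sum-set inequalities \cite{sumset}, and to the two user MIMO IC \cite{twouser}. Later work such as \cite{BC,multihop} builds on those inequalities. Our subject is their characterization \cite{source} of the sum GDoF of the $K$-user symmetric MIMO IC. Its converse starts from a deterministic model imported from \cite{IC}. It then triangularizes the received signals, exchanges antennas one at a time, reduces to the case where one output is a function of another, and bounds the expected size of an aligned image set. Its achievability proof applies a multiple access lemma from \cite{twouser} in three separate regimes. We know of no earlier proof of the theorem that avoids AIS.

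In this paper those steps of the converse are replaced by the following argument. To a random input sequence $V$, with an independent copy $V'$, attach the number
\begin{equation}\label{phi}
\Phi(V)=-\E_V\log \E_{V'}\prod_{t=1}^T\big(1+|V(t)-V'(t)|^2\big)^{-N/2}.
\end{equation}
Up to negligible terms, the output entropy of an $N$-antenna channel with bounded density coefficients is at least $\Phi(V)$. The output entropy of \emph{any} fixed $N$-antenna channel is at most $\Phi(V)$ plus a log-determinant. Each statement takes a few lines and treats all antennas and channel uses at once. Subtracting one from the other gives the required comparison (Lemma~\ref{key}).

The idea is borrowed from the theory of projections of fractals. Kaufman's potential-theoretic method \cite{Kaufman} was applied to information dimension by Hunt and Kaloshin \cite{HK}. The dimension profiles of Falconer and Howroyd \cite{FH}, especially as presented by Falconer \cite{Falconer}, use the kernel $\min(1,(r/|x|)^N)$ to bound every projection from above and a typical projection from below. Lemma~\ref{key} is an entropy analogue that is uniform in the block length. Lower bounding the entropy of a Gaussian mixture by Jensen's inequality is well known \cite{Huber,KT}, as is upper bounding entropy through an auxiliary output density \cite{LM}. Lemma~\ref{gauss} plays the role of the alignment probability bound in \cite{PN}. We keep from \cite{source} the telescoping of Fano's inequalities and the split into common and private messages, which goes back to \cite{HanK,ETW}. Our contribution is Lemma~\ref{key} with its proof, and the shorter route to the theorem. No result of the papers just cited is assumed.

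{\it Notation:} We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $\bP=\sqrt P$, and assume $P\ge16$. Logarithms are natural, $A^\dagger$ denotes a transpose, and $(v;z)$ stacks two vectors. A signal without a time index is the whole sequence over $t\in[T]$, and $|v|$ is its Euclidean norm. Matrices act symbol by symbol, so $Gv=(G(t)v(t))_{t\in[T]}$. The letter $C\geq1$ denotes a constant that may change from line to line and never depends on $P$, $T$ or the code.

\section{Definitions}
\begin{definition}[Bounded Density \cite{PN}]\label{bd}
The collection $\cG$ consists of real random variables of magnitude at most $\Delta$. Any $n$ of them have a joint density bounded by $f_{\max}^n$, also when conditioned on finitely many of the others. Here $1\le\Delta,f_{\max}<\infty$ are constants. A \emph{bounded density channel} is a sequence $G=(G(t))_{t\in[T]}$ of $N\times L$ matrices whose entries are distinct members of $\cG$.
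\end{definition}

\begin{definition}[Sum of the Largest Levels]\label{sig}
For $a,b\ge0$ and an integer $j\ge 0$, let
\begin{equation}\label{lp}
\sigma_j(a,b)=\max\{ax+by:\ 0\le x\le M,\ 0\le y\le jM,\ x+y\le N\}.
\end{equation}
This is the sum of the $N$ largest entries in a list of $M$ copies of $a$ and $jM$ copies of $b$. Here and below, a list with fewer than $N$ entries is summed in full. We abbreviate
\[
\sigma=\sigma_{K-1},\qquad m=\min(M,N),\qquad \beta=(1-\alpha)^+ .
\]
\end{definition}

\begin{definition}[Kernel]
For a sequence $w=(w(t))_{t\in[T]}$ of vectors of any dimension, let
\[
\kappa(w)=\prod_{t=1}^T\big(1+|w(t)|^2\big)^{-N/2}.
\]
\end{definition}

The bound on the densities enters the proof only through the following estimate.

\begin{lemma}\label{gauss}
For a bounded density channel $G$ and any fixed sequence $w$ of vectors in $\R^L$,
\[
\E\, e^{-|Gw|^2/4}\le C^T\kappa(w),\qquad\text{where } C=\big(f_{\max}\sqrt{4\pi}\,e^{\Delta^2/4}\big)^{NL}.
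\]
\end{lemma}
\begin{proof}
The joint density of the entries of $G$ is at most $f_{\max}^{NLT}$ and vanishes outside $[-\Delta,\Delta]^{NLT}$. It is therefore at most $C^T$ times the density of i.i.d.\ $\mathcal N(0,2)$ entries. For such entries, the $NT$ coordinates of $Gw$ are independent. A coordinate $\xi$ at time $t$ is $\mathcal N(0,2|w(t)|^2)$, so $\E e^{-\xi^2/4}=(1+|w(t)|^2)^{-1/2}$.
\end{proof}

\section{System Model}
The model is that of \cite{source}. All signals are real, and there are $K\ge2$ users.

\subsection{The Channel}
At time $t$, transmitter $j$ sends $X_j(t)\in\R^M$ and receiver $k$ observes
\begin{equation}\label{channel}
Y_k(t)=\sum_{j=1}^K\bP^{\alpha_{kj}}G_{kj}(t)X_j(t)+\Gamma_k(t)\in\R^N,
\end{equation}
where $\alpha_{kk}=1$ and $\alpha_{kj}=\alpha\ge0$ for $j\ne k$. The noise has i.i.d.\ $\mathcal N(0,1)$ coordinates. The entries of the matrices $G_{kj}(t)$ are distinct members of $\cG$, and they need not be independent or identically distributed. The receivers know $\cG$, while the transmitters know only its law. Thus $X_1,\dots,X_K$, the noise and $\cG$ are mutually independent.

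The inputs have unit power. Our converse uses only $\E|X_j|^2\le MT$, and our codes satisfy $|X_j(t)|\le1$. It therefore does not matter whether the constraint is per antenna or per transmitter, peak or average.

\subsection{GDoF}
User $k$ has a uniform message $W_k$ of rate $R_k$, and the messages are independent. The capacity region $\mathcal C(P)$ is the closure of the set of rate tuples for which the average error probability can be made to vanish as $T\to\infty$. The sum GDoF $d_\Sigma$ is the largest value of $\sum_kd_k$ over all limits $d_k=\lim_{P\to\infty}R_k(P)/\log\bP$ with $(R_1(P),\dots,R_K(P))\in\mathcal C(P)$.

\section{Main Result}
\begin{theorem}[Gholami Davoodi and Jafar \cite{source}]\label{main}
If $KM\le N$, then $d_\Sigma=KM$. If $N\le KM$, then
\begin{equation}\label{formula}
d_\Sigma=\begin{cases}
Km(1-\alpha)+\frac{K}{K-1}(N-M)^+\alpha, & 0\le\alpha\le\frac12,\\[4pt]
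\min\Big(\frac{K}{K-1}\big((K-2)m(1-\alpha)+N(\alpha)\big),\ N\alpha+Km(1-\alpha)\Big), & \frac12<\alpha\le1,\\[4pt]
\min\big(D(\alpha),\,Km\big), & 1<\alpha,
\end{cases}
\end{equation}
where $m=\min(M,N)$ and
\begin{align*}
N(\alpha)&=\min((K-1)M,N)\,\alpha+(N-(K-1)M)^+(1-\alpha),\\
D(\alpha)&=\min((K-1)M,N)\,\alpha+(N-(K-1)M)^+ .
\end{align*}
\end{theorem}

\begin{remark}
The proof shows that the sum capacity is $d_\Sigma\log\bP+O(\log\log P)$, uniformly over all channel laws with given $\Delta$ and $f_{\max}$.
\end{remark}

\section{Proof of Theorem \ref{main}: Converse}

\subsection{Key Lemma}
\begin{lemma}\label{key}
Let $V$ and $Z$ be random sequences of vectors in $\R^L$ and $\R^{L'}$, with $\E|V|^2\le\rho T$ and $\E|Z|^2\le bT$, where $\rho\ge3$. Define
\[
U=H\,(V;Z),\qquad Y=GV+\Gamma .
\]
Here the $H(t)$ are fixed $N\times(L+L')$ matrices of rank $N$, $G$ is a bounded density channel, $\Gamma$ is standard Gaussian, and $V,\Gamma,\cG$ are independent. If $U$ has a finite differential entropy, then
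\begin{equation}\label{keyineq}
h(U)-h(Y\mid\cG)\le\frac12\sum_{t=1}^T\log\det\big(H(t)H(t)^\dagger\big)+T\log\log\rho+CT,
\end{equation}
where $C$ depends only on $N,L,b,\Delta,f_{\max}$. The case $L=0$, in which $Y=\Gamma$, is allowed.
\end{lemma}
The proof is in Appendix~\ref{app}.

To apply the lemma, fix a code. For $S\subseteq[K]$, let $Y_k^S$ be the output \eqref{channel} with the sum restricted to $j\in S$, and put
\[
h_k(S)=\frac{h(Y_k^S\mid\cG)}{T\log\bP}.
\]
These entropies are finite, because the inputs have finite power and the noise is Gaussian. We write $x\lesssim y$ if $x\le y+C\log\log P/\log P+o(1)$, where $o(1)$ vanishes as $T\to\infty$ with $P$ fixed.

\begin{lemma}\label{levels}
Let $k,l\in[K]$ and $S'\subseteq S\subseteq[K]$. Set $\lambda_j=(\alpha_{kj}-\alpha_{lj})^+$ for $j\in S'$, and $\lambda_j=\alpha_{kj}$ for $j\in S\setminus S'$. List each $\lambda_j$ $M$ times, and let $\Lambda$ be the sum of the $N$ largest entries. Then
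\[
h_k(S)-h_l(S')\lesssim\Lambda .
\]
\end{lemma}
\begin{proof}
Take
\[
V=(\bP^{\alpha_{lj}}X_j)_{j\in S'},\qquad Z=\big((X_j)_{j\in S\setminus S'};\Gamma_k\big),\qquad \rho=KMP^{\max(1,\alpha)},\qquad b=KM+N .
\]
Then $Y_l^{S'}=GV+\Gamma_l$ for the bounded density channel $G=[G_{lj}]_{j\in S'}$. Also $Y_k^S=H(V;Z)$, where $H(t)$ consists of the blocks
\[
\bP^{\alpha_{kj}-\alpha_{lj}}G_{kj}(t)\quad(j\in S'),\qquad \bP^{\alpha_{kj}}G_{kj}(t)\quad(j\in S\setminus S'),\qquad I_N .
\]
Entries of block $j$ have magnitude at most $\Delta\bP^{\lambda_j}$, so every $N\times N$ minor of $H(t)$ has magnitude at most $C\bP^\Lambda$. By the Cauchy--Binet formula, $\det(H(t)H(t)^\dagger)\le C\bP^{2\Lambda}$.

The law of $(V,Z)$ does not depend on the realization of $\cG$. Hence $h(Y_k^S\mid\cG)$ is the average of $h(H(V;Z))$ over fixed realizations of $H$. Lemma~\ref{key} bounds each of these entropies by the same number, namely $h(Y_l^{S'}\mid\cG)+T\Lambda\log\bP+CT\log\log P$.
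\end{proof}

\subsection{Some Insights for the Three User $2\times3$ MIMO IC}
Let $K=3$, $M=2$, $N=3$ and $\alpha\le1$, and remove user 1's signal. Receiver 1 sees $V=\bP^\alpha(X_2;X_3)$ through a bounded density channel. Receiver 2 sees $(V;\Gamma_2)$ through
\[
H=\begin{bmatrix}\bP^{1-\alpha}G_{22}&G_{23}&I_3\end{bmatrix}.
\]
Only two columns of $H$ are large, so its $3\times3$ minors are $O(\bP^{2(1-\alpha)})$. Receiver 2 therefore has an advantage of at most $2(1-\alpha)$ GDoF. This is the bound worked out in the same example in \cite{source}, and here it is read off from a determinant.

\subsection{Equivalent Bounds}
The value in Theorem~\ref{main} always equals $d^*=\min(\Sigma_1,\Sigma_2,\Sigma_3)$, where
\begin{equation}\label{three}
\Sigma_1=Km,\qquad \Sigma_2=\sigma(1,\alpha)+(K-1)m\beta,\qquad \Sigma_3=\frac{K}{K-1}\big(\sigma(\beta,\alpha)+(K-2)m\beta\big).
\end{equation}
Checking this is the only place where we distinguish regimes.

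If $KM\le N$, then $\Sigma_2=M+(K-1)M(\alpha+\beta)$ and $\Sigma_3=KM(\alpha+\beta)$. Since $\alpha+\beta\ge1$, both are at least $\Sigma_1=KM$. If $N\le KM$, then $N\le Km$ and
\[
\sigma(a,b)=\begin{cases}ma+(N-m)b,&a\ge b,\\ \min((K-1)M,N)\,b+(N-(K-1)M)^+a,&a\le b.\end{cases}
\]
In particular, $\Sigma_2=N\alpha+Km(1-\alpha)\le\Sigma_1$ whenever $\alpha\le1$.
\begin{enumerate}
\item For $\alpha\le\frac12$, $\Sigma_3$ is the first line of \eqref{formula}. It is at most $\Sigma_2$, because $K(N-m)\le(K-1)N$.
\item For $\frac12<\alpha\le1$, we have $\sigma(\beta,\alpha)=N(\alpha)$, so $\min(\Sigma_3,\Sigma_2)$ is the second line.
\item For $\alpha>1$, we have $\Sigma_2=D(\alpha)$, so $\min(\Sigma_2,\Sigma_1)$ is the third line. The remaining bound $\Sigma_3=\frac K{K-1}\min((K-1)M,N)\alpha$ is redundant. It is at least $N\alpha=\Sigma_2$ if $N\le(K-1)M$, and it equals $KM\alpha\ge\Sigma_1$ otherwise.
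\end{enumerate}

\subsection{Proof of the Bounds \eqref{three}}
We use four instances of Lemma~\ref{levels}:
\begin{align}
h_k(\{k\})-h_k(\emptyset)&\lesssim m,\label{i1}\\
h_k(S)-h_l(S)&\lesssim m\beta &&(k\in S,\ l\notin S),\label{i2}\\
h_k([K])-h_l(\emptyset)&\lesssim\sigma(1,\alpha),\label{i3}\\
h_k([K])-h_l(\{k\})&\lesssim\sigma(\beta,\alpha) &&(l\ne k).\label{i4}
\end{align}
Take a sequence of codes with vanishing error probability, and let $r_k=R_k/\log\bP$. For any set $S\ni k$, give receiver $k$ the inputs outside $S$. Fano's inequality and the independence of the inputs yield
\begin{equation}\label{fano}
r_k\lesssim\frac{I\big(X_k;Y_k\mid (X_j)_{j\notin S},\cG\big)}{T\log\bP}=h_k(S)-h_k(S\setminus\{k\}).
\end{equation}
With $S=\{k\}$, \eqref{i1} gives $\sum_kr_k\lesssim\Sigma_1$.

Now use $S=S_k=\{k,\dots,K\}$, where $S_{K+1}=\emptyset$. Summing \eqref{fano} over $k\le n$ and applying \eqref{i2},
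\begin{align}
\sum_{k=1}^nr_k&\lesssim h_1([K])-h_n(S_{n+1})+\sum_{k=2}^n\big(h_k(S_k)-h_{k-1}(S_k)\big)\nonumber\\
&\lesssim h_1([K])-h_n(S_{n+1})+(n-1)m\beta.\label{chain}
\end{align}
With $n=K$, \eqref{i3} gives $\sum_kr_k\lesssim\Sigma_2$.

Finally take $n=K-1$. The derivation of \eqref{chain} holds for every ordering of the users. The $K$ cyclic orderings give, with indices modulo $K$,
\[
\sum_{k\ne i}r_k\lesssim h_{i+1}([K])-h_{i-1}(\{i\})+(K-2)m\beta,\qquad i\in[K].
\]
Sum over $i$, shift the index in the first term, and apply \eqref{i4}:
\[
(K-1)\sum_kr_k\lesssim\sum_{i=1}^K\big(h_i([K])-h_{i-1}(\{i\})\big)+K(K-2)m\beta\lesssim(K-1)\Sigma_3 .
\]
Letting $T\to\infty$ and then $P\to\infty$ proves $d_\Sigma\le d^*$.\qed

\section{Proof of Theorem \ref{main}: Achievability}

\subsection{A Useful Lemma}
\begin{lemma}\label{pair}
Fix a constant $\tau>0$. Let $G$ be a bounded density channel, and let $w$ be a random sequence independent of $\cG$. Let $I$ be a set of at most $N$ coordinates. Suppose that the $w_i(t)$, $i\in I$, $t\in[T]$, are independent, and that $w_i(t)$ is uniform on an interval of length $\bP^{\lambda_i}/M$, where $0\le\lambda_i\le\max(1,\alpha)$. Then
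\[
\Pr\big(|Gw|^2\le4\tau T\big)\le\Big(C(\log P)^N\,\bP^{-\sum_{i\in I}\lambda_i}\Big)^T .
\]
\end{lemma}
\begin{proof}
By Markov's inequality and Lemma~\ref{gauss}, the probability is at most $e^{\tau T}C^T\E\kappa(w)$. Since $I$ has at most $N$ elements,
\[
\kappa(w)\le\prod_{t=1}^T\prod_{i\in I}(1+w_i(t)^2)^{-1/2}.
\]
The mean of $(1+x^2)^{-1/2}$ over an interval of length $\ell$ is largest when the interval is centered at $0$. It is then $\frac2\ell\operatorname{arsinh}\frac\ell2\le\frac2\ell\log(1+\ell)$. So the factors are independent, with means at most $C\bP^{-\lambda_i}\log P$.
\end{proof}

\subsection{Proof of Achievability in Theorem \ref{main}}
\paragraph{Rates.} Each user will send $m\beta$ private GDoF and $c=d^*/K-m\beta$ common GDoF. By \eqref{three},
\[
c=\min\Big(m(1-\beta),\ \frac{\sigma(1,\alpha)-m\beta}{K},\ \frac{\sigma(\beta,\alpha)-m\beta}{K-1}\Big),
\]
which is nonnegative because $\sigma(a,b)\ge ma$. For $0\le j\le K-1$ we have
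\begin{equation}\label{mac}
m\beta+(j+1)c\le\sigma_j(1,\alpha),\qquad m\beta+jc\le\sigma_j(\beta,\alpha).
\end{equation}
Indeed, both inequalities hold at $j=0$ and at $j=K-1$, by the formula for $c$ and $\sigma_0(a,b)=ma$. Their left sides are affine in $j$. Their right sides are concave in $j$, because the constraints in \eqref{lp} are jointly linear in $(x,y,j)$.

\paragraph{Encoding.} Let $\delta>0$, to be chosen below. Split $W_k$ into $(W_{kc},W_{kp})$, which take $\lfloor\bP^{T(c-\delta)^+}\rfloor$ and $\lfloor\bP^{T(m\beta-\delta)^+}\rfloor$ values, respectively. Draw codebooks $A_k(\cdot)$ and $B_k(\cdot)$ of sequences in $\R^M$, with all entries i.i.d.\ uniform on $[-\frac1{2M},\frac1{2M}]$. Send
\[
X_k=A_k(W_{kc})+\bP^{-\alpha}B_k(W_{kp}).
\]

\paragraph{Decoding.} Receiver $k$ observes $Y_k=GV+\Gamma'$ with $G=[G_{k1}\ \cdots\ G_{kK}]$. Block $k$ of $V$ is $\bP X_k$, block $i\ne k$ is $\bP^\alpha A_i(W_{ic})$, and
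\[
\Gamma'=\Gamma_k+\sum_{i\ne k}G_{ki}B_i(W_{ip}).
\]
Each coordinate of the last sum has magnitude at most $K\Delta$. By the law of large numbers, $|\Gamma'|^2\le\tau T$ with probability tending to one, where $\tau=4N+2NK^2\Delta^2$.

The receiver looks for a tuple $(\hat W_{1c},\dots,\hat W_{Kc},\hat W_{kp})$ whose corresponding vector $\hat V$ satisfies $|Y_k-G\hat V|^2\le\tau T$, and outputs $(\hat W_{kc},\hat W_{kp})$. When $|\Gamma'|^2\le\tau T$, the true tuple passes this test. An error then requires a tuple with $(\hat W_{kc},\hat W_{kp})\ne(W_{kc},W_{kp})$ and $|G(\hat V-V)|^2\le4\tau T$.

\paragraph{Error probability.} Fix the transmitted messages. Consider the competing tuples in which exactly $j$ of the other users' common messages are wrong. There are two types. In counting them, note that a submessage can be wrong only if it has positive rate, in which case its exponent has been reduced by the full $\delta$.
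\begin{enumerate}
\item $\hat W_{kc}\ne W_{kc}$. There are at most $2^K\bP^{T(m\beta+(j+1)c-\delta)}$ such tuples. For each, condition on all codewords except the $j+1$ wrong common ones. Then $w=\hat V-V$ has independent uniform entries in $M$ coordinates with $\lambda_i=1$ and in $jM$ coordinates with $\lambda_i=\alpha$. Taking those with the largest $\lambda_i$, Lemma~\ref{pair} applies with $\sum_{i\in I}\lambda_i=\sigma_j(1,\alpha)$.
\item $\hat W_{kc}=W_{kc}$ and $\hat W_{kp}\ne W_{kp}$. There are at most $2^K\bP^{T(m\beta+jc-\delta)}$ such tuples, and none unless $\beta=1-\alpha>0$. Condition on all codewords except the wrong private one and the $j$ wrong common ones. The $M$ coordinates of block $k$ now have $\lambda_i=\beta$, so Lemma~\ref{pair} applies with $\sum_{i\in I}\lambda_i=\sigma_j(\beta,\alpha)$.
\end{enumerate}
By \eqref{mac} and the union bound, the error probability at receiver $k$, averaged over the codebooks, is at most
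\[
\Pr(|\Gamma'|^2>\tau T)+K2^{K+1}\big(C(\log P)^N\bP^{-\delta}\big)^T .
\]
The constant $C$ does not depend on $\delta$. Choose $\delta$ so that $\bP^\delta=2C(\log P)^N$. The bound then vanishes as $T\to\infty$ for every $k$, so there are deterministic codebooks that are reliable at all $K$ receivers. Each user has rate at least $(d^*/K-2\delta)\log\bP$, and $\delta=O(\log\log P/\log P)$. Hence $d_\Sigma\ge d^*$, and Theorem~\ref{main} is proved.\qed

\section{Conclusion}
The sum GDoF of the symmetric $K$-user MIMO IC under finite precision CSIT can be derived without leaving the Gaussian channel. The decay $|w|^{-N}$ is the rate at which a bounded density channel with $N$ outputs stops confusing two inputs that differ by $w$. It is also the borderline of integrability on $\R^N$. The first fact bounds one output entropy from below and gives achievability. The second bounds the other output entropy from above, at a cost of order $\log\log P$ per channel use.

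\appendix
\section{Proof of Lemma \ref{key}}\label{app}
Let $V'$ be a copy of $V$ that is independent of everything else. As in \eqref{phi}, put
\[
\varphi(v)=\E\,\kappa(v-V'),\qquad \Phi=-\E\log\varphi(V).
\]
By Jensen's inequality, $\E|V-V'|^2\le2\rho T$ and $\rho\ge3$,
\begin{equation}\label{crude}
0\le\Phi\le-\E\log\kappa(V-V')\le\frac{NT}2\log(1+2\rho)\le NT\log\rho .
\end{equation}

\subsection{Lower Bound on $h(Y\mid\cG)$}
Let $\gamma$ be the standard Gaussian density on $\R^{NT}$. Given $\cG$, the density of $Y$ is $p_G(y)=\E_{V'}\gamma(y-GV')$. For any fixed $x$,
\[
\E\,\gamma(\Gamma+x)=(4\pi)^{-NT/2}e^{-|x|^2/4}\le e^{-|x|^2/4}.
\]
Since $Y-GV'=\Gamma+G(V-V')$ and $G$ is independent of $(V,V')$, Lemma~\ref{gauss} gives
\[
\E\big[p_G(Y)\mid V\big]\le\E\big[e^{-|G(V-V')|^2/4}\mid V\big]\le C^T\varphi(V).
\]
By Jensen's inequality conditionally on $V$,
\begin{equation}\label{lower}
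h(Y\mid\cG)=-\E\log p_G(Y)\ge-\E\log\E\big[p_G(Y)\mid V\big]\ge\Phi-CT .
\end{equation}

\subsection{Upper Bound on $h(U)$}
Replacing each $H(t)$ by $(H(t)H(t)^\dagger)^{-1/2}H(t)$ subtracts $\frac12\sum_t\log\det(H(t)H(t)^\dagger)$ from both sides of \eqref{keyineq}. We may therefore assume that $H(t)H(t)^\dagger=I_N$. Then $|H(t)x|\le|x|$ for all $x$. Since $1+|v|^2+|z|^2\le(1+|v|^2)(1+|z|^2)$, it follows that
\begin{equation}\label{contract}
\kappa\big(H(V-V';Z)\big)\ge\kappa(V-V')\,\kappa(Z).
\end{equation}
Let $\epsilon=1/\log\rho\le1$, and let $\omega_N$ be the volume of the unit ball in $\R^N$. In polar coordinates,
\[
J=\int_{\R^N}(1+|u|^2)^{-N(1+\epsilon)/2}\,du\le\omega_N+N\omega_N\int_1^\infty r^{-1-N\epsilon}\,dr\le2\omega_N\log\rho .
\]
The function
\[
q(u)=J^{-T}\,\E_{V'}\Big[\kappa\big(u-H(V';0)\big)^{1+\epsilon}\Big]
\]
is a probability density on $\R^{NT}$. We have $U-H(V';0)=H(V-V';Z)$, so \eqref{contract} and Jensen's inequality for $x\mapsto x^{1+\epsilon}$ give
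\[
q(U)\ge J^{-T}\big(\varphi(V)\,\kappa(Z)\big)^{1+\epsilon}.
\]
Relative entropy is nonnegative, and $-\E\log\kappa(Z)\le\frac{NT}2\log(1+b)$ by concavity of the logarithm. Therefore
\begin{equation}\label{upper}
h(U)\le-\E\log q(U)\le T\log J+(1+\epsilon)\Big(\Phi+\frac{NT}{2}\log(1+b)\Big)\le\Phi+T\log\log\rho+CT,
\end{equation}
where the last step uses $\epsilon\Phi\le NT$ from \eqref{crude}. Subtracting \eqref{lower} from \eqref{upper} proves \eqref{keyineq}.\qed

\end{document}
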